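\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bnabla}{\boldsymbol{\nabla}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Wcal}{{\mathcal W}}
\newcommand{\rd}{{\text{\rm d}}}
\newcommand{\rw}{{\text{\rm w}}}
\newcommand{\loc}{{\text{\rm loc}}}
\newcommand{\reg}{{\text{\rm reg}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\numberwithin{equation}{section}

\title[Strong attraction for the 3D NSE by one Gronwall estimate]
  {Strong attraction by weak limit sets and weak attractors of the
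  3D Navier-Stokes equations through a single Gronwall estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A theorem of Rosa states that a weak $\omega$-limit set of the
  three-dimensional Navier-Stokes equations attracts in the strong
  topology of the energy space if its limit solutions satisfy the energy
  equation, and in particular if it has bounded enstrophy. The same holds
  for the weak global attractor. A short self-contained proof is given,
  for no-slip and for periodic boundary conditions. It rests on one
  Gronwall estimate, which bounds the whole energy of a Leray-Hopf
  solution by the recent history of finitely many modes. This estimate
  replaces both the Aubin-Lions lemma and the energy argument that
  follows it in earlier proofs. It also yields the sharp form of the
  theorem, in which strong continuity replaces the energy equation.
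\end{abstract}

\maketitle

\section{Introduction}

The long-time behavior of a dissipative equation is described by the sets
that its solutions approach: the $\omega$-limit sets and the global
attractor. In infinite dimensions the topology matters. A bound on the
energy produces limit sets for the weak topology, while convergence in
norm requires that no energy be left at arbitrarily small scales.

For the Leray-Hopf solutions of the three-dimensional Navier-Stokes
equations (3D NSE), Foias and Temam \cite{foiastemam} constructed a global
attractor for the weak topology of the energy space $H$. Rosa
\cite{rosa03} showed that this attractor, or the weak $\omega$-limit set
of a single solution, attracts in the norm of $H$ provided the limit
solutions satisfy the energy equation. This is the case if the set has
bounded enstrophy, a criterion which for the attractor goes back to
\cite{foiastemam}. Ball \cite{ball97} had earlier obtained a strong
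attractor by assuming that all weak solutions are strongly continuous.
In the journal version \cite{rosa06} of Rosa's paper, and in the work of
Cheskidov and Foias \cite{cheskidovfoias}, continuity is required only of
the solutions lying in the limit set, and this condition is also necessary
for the set to be strongly compact.

The purpose of this note is to give a simpler proof of these results.
The issue is to show that a weakly convergent sequence of solutions
converges strongly at a prescribed time. The shortest argument known to
us is that of Cheskidov \cite[Sections 6 and 8]{cheskidov}, in the line of
\cite{ball97,cheskidovfoias,rosa06}. It has two stages: i) bounds on the
dissipation and on the time derivative are fed into the Aubin-Lions lemma,
which gives strong convergence of a subsequence at almost every time; and
ii) the energy inequality, started at one of these times that is
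admissible for all the solutions at once, carries the convergence over to
the prescribed time. The proof in \cite{rosa03} uses the same compactness
lemma, followed by Ball's energy-equation method.

Here one estimate takes the place of both stages. If $P_m$ is the
projector onto the first $m$ Stokes modes and $\lambda_m$ is the $m$-th
eigenvalue, the energy inequality implies
\[ \frac{\rd}{\rd t}|\bu|^2 + 2\nu\lambda_m|\bu|^2
     \leq 2\nu\lambda_m|P_m\bu|^2 + 2(\bbf,\bu).
\]
By Gronwall's lemma, the \emph{whole} energy at time $t$ is at most a mean
of the energy of \emph{finitely many} modes over the preceding instants,
up to a small error. Weak convergence suffices to pass to the limit in
this mean, and the mean concentrates at $t$ as $m\rightarrow\infty$. Hence
the convergence is strong at every Lebesgue point of the energy of the
limit. Times of continuity are Lebesgue points, which gives the theorem.
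Almost every time is a Lebesgue point, which lets us pass to the limit in
the nonlinear term. Thus we quote no compactness theorem for the 3D NSE,
and we need neither the Aubin-Lions lemma, nor weak compactness in
space-time function spaces, nor the theory of strong solutions.

The ingredients are old. Adding a multiple of $|\bu|^2$ to both sides and
integrating against an exponential is part of the energy-equation method
\cite{ball04}; in \cite{rosa03} it is done with the fixed rate
$\nu\lambda_1$. The Poincar\'e inequality for high modes is combined with
Gronwall's lemma in the theory of determining modes \cite{foiasprodi} and
in the compactness criterion of \cite{mawangzhong}. Reducing strong
convergence to the convergence of finitely many modes goes back to Hopf
\cite{hopf}. What we have not found elsewhere is the use of the above
inequality, with rate tending to infinity, to obtain convergence at a
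prescribed time directly.

The estimate is proved in Lemma \ref{keylemma}, and the main results are
Theorems \ref{thmlimitsets} and \ref{thmattractor}. Theorem \ref{thmpoint}
is a pointwise version. After it we discuss the corollaries in
\cite{rosa03} that involve local strong solutions. Their proofs there use
a backward uniqueness property, and we recover them only under that same
property.

\section{Preliminaries}

The setting is the standard one \cite{constantinfoias,temam}. The fluid
fills either a smooth bounded domain $\Omega\subset\RR^3$, with no-slip
boundary conditions, or a periodic box $\Omega$, with zero mean velocity.
Let $H$ and $V$ be the corresponding spaces of divergence-free fields in
$L^2(\Omega)^3$ and $H^1(\Omega)^3$. We write $(\cdot,\cdot)$ and $|\cdot|$
for the inner product and norm of $H$, and $\|\bu\|=|\bnabla\bu|$ for the
norm of $V$. The inclusion $V\subset H$ is compact. The symbol $H_\rw$
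stands for $H$ with the weak topology, and $\rightharpoonup$ for weak
convergence in $H$. For $\nu>0$ and $\bbf\in H$, the 3D NSE read
\begin{equation}
  \label{nse}
  \frac{\rd\bu}{\rd t} + \nu A\bu + B(\bu,\bu) = \bbf.
\end{equation}

The Stokes operator $A$ has eigenfunctions $\bw_j$ which are smooth on
$\overline\Omega$, form an orthonormal basis of $H$, and span a dense
subspace of $V$. Its eigenvalues satisfy
$0<\lambda_1\leq\lambda_2\leq\cdots$ and $\lambda_j\rightarrow\infty$. We
have $\|\bu\|^2=\sum_j\lambda_j(\bu,\bw_j)^2$, the sum being finite exactly
when $\bu\in V$. So, if $P_m$ is the orthogonal projector onto the span of
$\bw_1,\dots,\bw_m$, then
\begin{equation}
  \label{poincare}
  \|\bu\|^2 \geq \lambda_m\left(|\bu|^2-|P_m\bu|^2\right).
\end{equation}
For $\bu,\bw\in V$, the nonlinear term satisfies
\begin{equation}
  \label{nonlinear}
  \langle B(\bu,\bu),\bw\rangle
     = -\int_\Omega(\bu\cdot\bnabla)\bw\cdot\bu\;\rd\bx,
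  \qquad \|B(\bu,\bu)\|_{V'}\leq c|\bu|^{1/2}\|\bu\|^{3/2}.
\end{equation}

As in \cite{rosa03}, a (Leray-Hopf) \emph{weak solution} on an open
interval $I$ is a function $\bu$ such that
\begin{itemize}
  \item[(i)] $\bu\in L^\infty(I;H)\cap L^2_\loc(I;V)\cap\Ccal(I;H_\rw)$;
  \item[(ii)] $\rd\bu/\rd t\in L^{4/3}_\loc(I;V')$, and \eqref{nse} holds
    almost everywhere;
  \item[(iii)] in the sense of distributions on $I$,
    \begin{equation}
      \label{energyinequality}
      \frac{\rd}{\rd t}|\bu|^2 + 2\nu\|\bu\|^2 \leq 2(\bbf,\bu).
    \end{equation}
\end{itemize}
Solutions on $[t_0,\infty)$ are covered by restriction to $(t_0,\infty)$.
We say that $\bu$ satisfies the \emph{energy equation} if
\begin{equation}
  \label{energyequation}
  |\bu(t)|^2 + 2\nu\int_s^t\|\bu\|^2\;\rd\tau
     = |\bu(s)|^2 + 2\int_s^t(\bbf,\bu)\;\rd\tau
  \quad\text{for all } s<t \text{ in } I.
\end{equation}
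This is the form in which the hypothesis is used in the proof of
\cite[Lemma 4.1]{rosa03}. It makes $|\bu(t)|$ continuous, so that $\bu$,
being weakly continuous, is strongly continuous in $H$.

We need two elementary remarks. First, testing \eqref{nse} with $\bw_j$
gives
\begin{equation}
  \label{modes}
  (\bu(t),\bw_j)-(\bu(s),\bw_j) = \int_s^t F_j(\bu(\tau))\;\rd\tau,
\end{equation}
where
\[ F_j(\bu) = (\bbf,\bw_j)-\nu\lambda_j(\bu,\bw_j)
      +\int_\Omega(\bu\cdot\bnabla)\bw_j\cdot\bu\;\rd\bx.
\]
Since $\bnabla\bw_j$ is bounded, $F_j$ is continuous on $H$ and bounded on
bounded subsets of $H$.

Second, Gronwall's lemma holds at \emph{every} time. Let $\bu$ be a weak
solution on $I$ with $|\bu|\leq R$, and suppose that
$(\rd/\rd t)|\bu|^2+\kappa|\bu|^2\leq g$ in the sense of distributions,
with $\kappa>0$ and $g$ continuous. Then, for $\delta>0$,
\begin{equation}
  \label{gronwall}
  |\bu(t)|^2 \leq R^2e^{-\kappa\delta}
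      + \int_0^\delta e^{-\kappa\tau}g(t-\tau)\;\rd\tau
  \quad\text{whenever } [t-\delta,t]\subset I.
\end{equation}
Indeed, $e^{\kappa t}|\bu(t)|^2-\int^t e^{\kappa s}g(s)\,\rd s$ has a
nonpositive derivative, so it agrees almost everywhere with a nonincreasing
function. This gives \eqref{gronwall} for almost every $t$. The left side
of \eqref{gronwall} is lower semicontinuous in $t$ and the right side is
continuous, so it holds for every $t$.

\section{Limit sets, limit trajectories, and the weak attractor}
\label{seclimits}

We treat $\omega$-limit sets and the attractor together. Fix $t_0\in\RR$,
and let $\Fcal$ be a nonempty family of weak solutions on $(t_0,\infty)$,
all bounded in $H$ by the same constant $R$. Its weak limit set is
\[ \omega_\rw(\Fcal) = \left\{\bv_0\in H;\;
     \bu_n(t_n)\rightharpoonup\bv_0 \text{ for some } \bu_n\in\Fcal,\
     t_n\rightarrow\infty\right\}.
\]
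For $\Fcal=\{\bu\}$ this is the weak $\omega$-limit set $\omega_\rw(\bu)$.
A function $\bv:\RR\rightarrow H$ is a \emph{limit trajectory} of $\Fcal$
if, for some $\bu_n\in\Fcal$ and $t_n\rightarrow\infty$, the translates
$\bu_n(t_n+\cdot)$ converge to $\bv$ in $\Ccal([-T,T];H_\rw)$ for every
$T>0$. Let $\Gcal(\Fcal)$ be the set of limit trajectories. Each of them is
weakly continuous, is bounded by $R$, and takes all its values in
$\omega_\rw(\Fcal)$.

For any $\bu_n\in\Fcal$ and $t_n\rightarrow\infty$, \emph{a subsequence of
$\bu_n(t_n+\cdot)$ converges to a limit trajectory}. In fact, for each $j$
the real functions $(\bu_n(t_n+\cdot),\bw_j)$ are uniformly bounded and,
by \eqref{modes}, uniformly Lipschitz. By the Arzel\`a-Ascoli theorem and
a diagonal extraction, they converge locally uniformly, for all $j$, along
one subsequence. In view of the bound $R$, this is the required
convergence. In particular,
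$\omega_\rw(\Fcal)=\{\bv(0);\;\bv\in\Gcal(\Fcal)\}$.

Let $\Wcal$ be the set of weak solutions on $\RR$, which by (i) are bounded
in $H$. The weak global attractor of \cite{foiastemam} is
\[ \Acal_\rw=\{\bv(0);\;\bv\in\Wcal\}.
\]
By \eqref{energyinequality} and the Poincar\'e and Young inequalities,
\eqref{gronwall} applies with $\kappa=\nu\lambda_1$ and
$g=|\bbf|^2/(\nu\lambda_1)$. Letting $\delta\rightarrow\infty$, we see that
every $\bv\in\Wcal$ is bounded by $R_0=|\bbf|/(\nu\lambda_1)$. Denote by
$\Fcal_R$ the family of all weak solutions on $(t_0,\infty)$ bounded by
$R$. Taking $\bu_n=\bv(\cdot-n)$ and $t_n=n$ shows that
\begin{equation}
  \label{WinG}
  \Wcal\subset\Gcal(\Fcal_R) \quad\text{for } R\geq R_0.
\end{equation}

\section{Strong convergence towards the weak limit sets and the weak
attractor}

Everything follows from the next lemma. Its proof uses the energy
inequality but not equation \eqref{nse}, and the limit is not assumed to
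be a solution.

\begin{lem}
  \label{keylemma}
  Let $\bu_n$ be weak solutions on an open interval $I$, with
  $|\bu_n|\leq R$ and $\bu_n(s)\rightharpoonup\bv(s)$ for every $s\in I$.
  Then $\bu_n(t)\rightarrow\bv(t)$ strongly in $H$ at each $t\in I$ such
  that
  \[ \eta(\delta) = \frac{1}{\delta}\int_0^\delta
        \left|\,|\bv(t-\tau)|^2-|\bv(t)|^2\right|\;\rd\tau \rightarrow 0
     \quad\text{as } \delta\rightarrow 0^+.
  \]
  This includes every $t$ at which $|\bv|$ is continuous from the left
  and, by Lebesgue's differentiation theorem, almost every $t$.
\end{lem}

\begin{proof}
Let $\kappa=2\nu\lambda_m$. By \eqref{energyinequality} and
\eqref{poincare},
\[ \frac{\rd}{\rd t}|\bu_n|^2+\kappa|\bu_n|^2
      \leq \kappa|P_m\bu_n|^2+2R|\bbf|.
\]
Fix $L>0$ and put $\delta=L/\kappa$, with $m$ so large that $t-\delta\in I$.
Then \eqref{gronwall} gives
\[ |\bu_n(t)|^2 \leq \int_0^\delta\kappa e^{-\kappa\tau}
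      |P_m\bu_n(t-\tau)|^2\;\rd\tau + R^2e^{-L} + \frac{2R|\bbf|}{\kappa}.
\]
Since $P_m$ has finite rank,
$|P_m\bu_n(s)|\rightarrow|P_m\bv(s)|\leq|\bv(s)|$ for every $s$. The weight
$\kappa e^{-\kappa\tau}$ has integral at most $1$ and is bounded by
$L/\delta$. Hence, by bounded convergence,
\[ \limsup_{n\rightarrow\infty}|\bu_n(t)|^2
     \leq |\bv(t)|^2 + L\,\eta(L/\kappa) + R^2e^{-L}
        + \frac{2R|\bbf|}{\kappa}.
\]
Let $m\rightarrow\infty$ and then $L\rightarrow\infty$. We obtain
$\limsup_n|\bu_n(t)|\leq|\bv(t)|$, so the weak convergence at time $t$ is
strong.
\end{proof}

At almost every time, the lemma supplies what is usually obtained from the
Aubin-Lions lemma. It thus gives the following classical fact, which
serves only to identify limit trajectories as solutions.

\begin{prop}
  \label{proplimit}
  Every limit trajectory of $\Fcal$ belongs to $\Wcal$. In particular,
  $\omega_\rw(\Fcal)\subset\Acal_\rw$.
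\end{prop}

\begin{proof}
Let $\bv$ be the limit of $\bv_n=\bu_n(t_n+\cdot)$. By Lemma
\ref{keylemma}, applied on each $(-T,T)$ to the terms with $n$ large,
$\bv_n(t)\rightarrow\bv(t)$ strongly for almost every $t$. For a
nonnegative test function $\varphi$, \eqref{energyinequality} reads
\[ 2\nu\int\|\bv_n\|^2\varphi\;\rd t
     \leq \int\left(|\bv_n|^2\varphi'+2(\bbf,\bv_n)\varphi\right)\rd t.
\]
We use bounded convergence on the right. On the left we use Fatou's lemma
and $\|\bv(t)\|\leq\liminf_n\|\bv_n(t)\|$. This gives (i) and (iii) for
$\bv$. By bounded convergence again, $\bv$ satisfies \eqref{modes} for
every $j$. By \eqref{nonlinear}, $\bbf-\nu A\bv-B(\bv,\bv)$ lies in
$L^{4/3}_\loc(\RR;V')$, and since the $\bw_j$ span a dense subspace of $V$,
(ii) follows.
\end{proof}

We can now prove the main result.

\begin{thm}
  \label{thmlimitsets}
  For $\Fcal$ as in Section \ref{seclimits}, the following are equivalent:
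  \begin{itemize}
    \item[(a)] every limit trajectory of $\Fcal$ is strongly continuous
      in $H$;
    \item[(b)] every sequence $\bu_n(t_n)$, with $\bu_n\in\Fcal$ and
      $t_n\rightarrow\infty$, has a strongly convergent subsequence;
    \item[(c)] $\omega_\rw(\Fcal)$ is relatively compact in the strong
      topology of $H$.
  \end{itemize}
  They hold if all the limit trajectories satisfy the energy equation
  \eqref{energyequation}, and also if $\omega_\rw(\Fcal)$ is bounded in
  $V$. When they hold, $\omega_\rw(\Fcal)$ is strongly compact and
  \begin{equation}
    \label{attraction}
    \sup_{\bu\in\Fcal}\dist_H\bigl(\bu(t),\omega_\rw(\Fcal)\bigr)
       \rightarrow 0 \quad\text{as } t\rightarrow\infty.
  \end{equation}
\end{thm}

\begin{proof}
Assume (a). A subsequence of $\bu_n(t_n+\cdot)$ converges to a limit
trajectory, and Lemma \ref{keylemma} at $t=0$ gives (b).

Assume (b). The subsequential limits in (b) belong to $\omega_\rw(\Fcal)$,
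so no sequence $\bu_n(t_n)$ stays at a positive distance from this set.
This is \eqref{attraction}. Moreover, each point of $\omega_\rw(\Fcal)$ is
a strong limit of some $\bu_n(t_n)$. Given $\ba_k\in\omega_\rw(\Fcal)$, we
may therefore choose $\bu_k\in\Fcal$ and $t_k\geq k$ with
$|\bu_k(t_k)-\ba_k|<1/k$. By (b), a subsequence of $\ba_k$ converges
strongly to a point of $\omega_\rw(\Fcal)$. So this set is strongly
compact, and (c) holds.

Assume (c). A limit trajectory is weakly continuous with values in a
strongly compact set, on which the two topologies agree. Hence (a) holds.

Finally, the energy equation implies (a), and boundedness in $V$
implies (c).
\end{proof}

Take $\Fcal=\{\bu\}$. By Proposition \ref{proplimit}, the limit trajectories
are exactly the solutions in the sets $\Gcal_\bu(\bv_0)$,
$\bv_0\in\omega_\rw(\bu)$, of \cite{rosa03}. So Theorem \ref{thmlimitsets}
contains Proposition 4.1 and Theorem 4.2 of that paper, and its Lemma 4.1
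is a special case of Lemma \ref{keylemma}. For a limit set bounded in $V$,
we did not even need to know that the limit trajectories are solutions.

The attractor requires no separate argument.

\begin{thm}
  \label{thmattractor}
  The set $\Acal_\rw$ is strongly compact if and only if every
  $\bv\in\Wcal$ is strongly continuous in $H$. This is the case if every
  $\bv\in\Wcal$ satisfies the energy equation, and also if $\Acal_\rw$ is
  bounded in $V$. When it is the case, for every $t_0\in\RR$, $R>0$ and
  $\varepsilon>0$ there is $T>t_0$ such that
  \[ \dist_H(\bu(t),\Acal_\rw)<\varepsilon \quad\text{for all } t\geq T
  \]
  and all weak solutions $\bu$ on $(t_0,\infty)$ with $|\bu|\leq R$.
\end{thm}

\begin{proof}
We may assume $R\geq R_0$. By \eqref{WinG} and Proposition \ref{proplimit},
$\Gcal(\Fcal_R)=\Wcal$, and so $\omega_\rw(\Fcal_R)=\Acal_\rw$. Apply
Theorem \ref{thmlimitsets} to $\Fcal_R$.
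\end{proof}

We end with the corresponding statement at a single point of the
attractor.

\begin{thm}
  \label{thmpoint}
  For $\bv_0\in\Acal_\rw$ and $R\geq R_0$, the following are equivalent:
  \begin{itemize}
    \item[(a)] every $\bv\in\Wcal$ with $\bv(0)=\bv_0$ is strongly
      continuous at $t=0$;
    \item[(b)] if $\bu_n\in\Fcal_R$, $t_n\rightarrow\infty$ and
      $\bu_n(t_n)\rightharpoonup\bv_0$, then $\bu_n(t_n)\rightarrow\bv_0$
      strongly in $H$.
  \end{itemize}
\end{thm}

\begin{proof}
Assume (a). Every subsequence of $\bu_n(t_n+\cdot)$ has a further
subsequence converging to some $\bv\in\Wcal$ with $\bv(0)=\bv_0$. Along it,
$\bu_n(t_n)\rightarrow\bv_0$ by Lemma \ref{keylemma}, and (b) follows.
Conversely, given $\bv$ as in (a) and $s_n\rightarrow0$, apply (b) to
$\bu_n=\bv(\cdot-n)$ and $t_n=n+s_n$. This gives
$\bv(s_n)\rightarrow\bv_0$.
\end{proof}

The remaining statements of \cite{rosa03} (Theorems 4.1 and 4.4, and one
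alternative in Theorem 4.3) concern the set $V_\reg$ of points $\bv_0$
through which passes a strong solution, that is, a weak solution in
$\Ccal((-\delta,\delta);V)$. Their proofs identify a limit solution through
$\bv_0$ with that strong solution on both sides of $t=0$. Granting this
identification, condition (a) of Theorem \ref{thmpoint} holds at each point
of $\Acal_\rw\cap V_\reg$, which gives Theorem 4.4 of \cite{rosa03}. If
$\omega_\rw(\bu)$ or $\Acal_\rw$ lies in $V_\reg$, then every limit
trajectory is continuous at every time, and the other two statements
follow from Theorems \ref{thmlimitsets} and \ref{thmattractor}.

For $t<0$, however, the identification is a backward uniqueness property of
Leray-Hopf solutions. The usual weak-strong uniqueness theorem does not
provide it, and it is proved neither in \cite{rosa03} nor here. These three
statements become unconditional if one asks of a regular point that
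\emph{every} solution in $\Wcal$ through it be strong near $t=0$; compare
the regular part of $\Acal_\rw$ studied in \cite{foiastemam,frt}. Theorem
\ref{thmpoint} shows that some information on every such solution is
necessary for strong convergence at the point. None of the results proved
above depends on this issue.

\end{document}
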